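\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Iterates of the divisor function and the iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Bellman and Shapiro from 1948, confirmed so far only for $k\le4$, predicts that the mean of the $k$-th iterate of the divisor function over $[1,x]$ is asymptotic to $c_k\log_kx$, where $\log_k$ is the $k$-fold logarithm. With this problem in view, we follow the orbit $n,d(n),d(d(n)),\ldots$ of a random integer until it reaches $2$. We prove that the number of steps has normal order and average order $\log^*n$. Along almost every tower of exponentials, the centered number of steps has a limit law, and the orbit converges to a random infinite backward orbit of $d$. These results rest on estimates for all iterates, which we then apply to the conjecture. We obtain the predicted order of magnitude for every $k$ and all large $x$. We also obtain the predicted asymptotic formula for every $k$, with explicit constants and an error term uniform in $k$, provided that $\log_kx$ avoids one fixed set of finite Lebesgue measure. This set is not removed, so the conjecture itself is not proved in full.
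\end{abstract}

\section{Introduction}\label{sec:intro}

Our starting point is a conjecture of Bellman and Shapiro \cite{BS}, described in Section~\ref{sec:BS}, about the iterates
$$d^{(0)}(n):=n,\qquad d^{(k)}(n):=d(d^{(k-1)}(n))$$
of the divisor function $d$. Since $2\le d(n)<n$ for $n\ge3$, the orbit of every $n\ge2$ decreases until it reaches the fixed point $2$. We start the orbit at a random integer $N_x$, uniform on $\{1,\ldots,[x]\}$, and study it all the way down.

It is convenient to take two steps at a time. Write $d(m)=2^{\ell(m)-1}u$ with $u$ odd, and put $\beta(m):=d(u)$. We call $\tau(m):=(\beta(m),\ell(m))\in\N^2$ the \emph{type} of $m$. Then
\begin{equation}\label{eq:dd}
d^{(2)}(m)=\beta(m)\,\ell(m).
\end{equation}
A squarefree $m$ has type $(1,1+\omega(m))$, where $\omega(m)$ is the number of distinct prime factors of $m$. The paper deals with three quantities:
\begin{itemize}
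\item $T(n)$, the number of steps needed to reach a fixed point,
$$T(n):=\min\{k\ge0: d^{(k)}(n)\le2\}.$$
\item $(B_j,L_j):=\tau(d^{(2j-2)}(N_x))$ for $j\in\N$, the types met along the orbit. By \eqref{eq:dd},
\begin{equation}\label{eq:rec}
d^{(2j)}(N_x)=B_jL_j\quad\text{and}\quad(B_{j+1},L_{j+1})=\tau(B_jL_j).
\end{equation}
\item $D_k(x):=\sum_{n\le x}d^{(k)}(n)$, the summatory function of the $k$-th iterate.
\end{itemize}
We write $\log_k$ and $\exp_k$ for the $k$-fold logarithm and exponential, and $\log^*x$ for the least $k\ge0$ with $\log_kx<1$. Throughout,
$$\lambda_j=\lambda_j(x):=\log_{2j}x .$$

\section{Main results}\label{sec:results}

The proofs are deferred to Section~\ref{sec:proofs}, and the tools we quote are stated in the Appendix. Previous work on mean values \cite{Er,EK2,Ka1,Ka2} treats at most four iterations, starting from the dependence of $d(m)$ on $\omega(m)$ and the squarefull part of $m$. To treat arbitrarily many, we borrow the scheme that Alsmeyer, Kabluchko and Marynych \cite{AKM} devised for a leader election in which about $\log M$ of $M$ players survive a round. One starts at a tower of exponentials, lets the tower grow by inserting new rounds at the \emph{beginning}, and shows that the effects of these rounds are summable. The subsequential limits of the absorption time are then read off from a limiting trajectory.

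In \cite{AKM} the rounds are independent. The divisor function supplies no fresh randomness, which causes two difficulties. First, the orbit remembers its past through the factor $B_j$. Second, $L_j$ is spread over a range of length only about $\sqrt{\lambda_j}$, so every further step is a problem about short intervals.

We write $\cL(Y)$ for the law of $Y$ and $\|\mu\|:=\sum_\theta|\mu(\theta)|$ for a signed measure on a countable set. The letter $p$ denotes a prime. Implied constants are absolute, apart from their dependence on an arbitrary $\eps>0$ and on indicated parameters. For $\lambda>0$, let $\Pi_\lambda-1$ be Poisson with mean $\lambda$, and put
$$\pi_\lambda(r):=\Prob\{\Pi_\lambda=r\},\qquad \gamma_\lambda(r):=\lambda^{-1/2}\exp\big(-|r-\lambda|/\sqrt\lambda\big).$$

\subsection{The number of steps needed to reach 2}

Erd\H os and K\'atai \cite{EK1} found the maximal order of $T$:
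\begin{equation}\label{eq:EK}
0<\limsup_{n\to\infty}\frac{T(n)}{\log_3n}<\infty .
\end{equation}
The typical size and the mean value of $T$ seem to have remained unknown, although Erd\H os and Ivi\'c \cite{EI} found the mean of the analogous quantity for the number of abelian groups of order $n$.

For most $m$, the factor $\beta(m)$ in \eqref{eq:dd} is small and $\ell(m)$ is close to $\log_2m$. Two applications of $d$ should therefore act like two logarithms. The first theorem shows that this remains accurate almost to the end of the orbit.

\begin{Theorem}\label{thm:T}
For every $\alpha\ge1$ and all large $x$,
$$\E\,|T(N_x)-\log^*x|^\alpha\ll_\alpha(\log_2\log^*x)^\alpha .$$
In particular, $T(n)$ has normal order $\log^*n$, and
$$\sum_{n\le x}T(n)=x\log^*x+O(x\log_2\log^*x).$$
\end{Theorem}

\subsection{The law of the $2j$-th iterate}

We begin with bounds that hold without exceptions.

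\begin{Theorem}\label{thm:bounds}
There are absolute constants $C>1$ and $\lambda_*\ge100$ with the following properties.
\begin{itemize}
\item[(a)] If $\lambda_j\ge\lambda_*$, then for all $b,r\in\N$,
$$\Prob\{(B_j,L_j)=(b,r)\}\le C^j\,b^{-4}\,\gamma_{\lambda_j}(r).$$
\item[(b)] For fixed $j,b\in\N$, all large $x$ and all integers $\lambda_j<r\le\lambda_j+\sqrt{\lambda_j}$,
$$\Prob\{(B_j,L_j)=(b,r)\}\gg_{j,b}\lambda_j^{-1/2}.$$
\end{itemize}
\end{Theorem}

For a sharper statement we need a model for $(B_j)$. Let $\cS_b$ be the set of $s\in\N$ such that every prime $p\mid s$ satisfies $p\mid b$ or $p^2\mid s$. Put
\begin{equation}\label{eq:kernel}
w_b(s):=\frac1{\zeta(2)\,s}\prod_{p\mid bs}\Big(1+\frac1p\Big)^{-1},\qquad
P(b,b'):=\sum_{s\in\cS_b:\ \beta(bs)=b'}w_b(s).
\end{equation}
As Lemma~\ref{lem:local} will show, $P(b,b')$ is the natural density of $\{m:\beta(bm)=b'\}$.

\begin{Prop}\label{prop:chain}
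The matrix $P$ is stochastic with positive entries, and $\sum_{b'}P(b,b')\,b'^2\ll b^{1/2}$. The Markov chain $(\xi_j)_{j\ge0}$ with transition matrix $P$ and $\xi_0=1$ satisfies $\sup_j\E\xi_j^2<\infty$. It converges in total variation to a stationary variable $\xi_\infty$.
\end{Prop}

The $\xi_j$ are always taken independent of the $\Pi_\lambda$. Let $\cE$ be the set of those $\lambda\ge100$ for which
\begin{equation}\label{eq:defE}
\big\|\cL(\tau(b\Pi_\lambda))-P(b,\cdot)\otimes\pi_{\log_2\lambda}\big\|\le(\log_2\lambda)^{-1/4}
\end{equation}
fails for some integer $1\le b\le\log_2\lambda$. Define also
$$\cF:=\bigcup_{m\ge2}\{t\ge1:\exp_m(t)\in\cE\}.$$

\begin{Prop}\label{prop:E}
For $X\ge2$, the Lebesgue measure of $\cE\cap[X,2X]$ is $\ll X(\log X)^{-1/5}$. The set $\cF$ has finite measure, and almost every $\rho\ge1$ satisfies $\exp_m(\rho)\notin\cE$ for all large $m$.
\end{Prop}

For a signed measure on $\N$, put $\|\mu\|_*:=\sum_m m^{1/20}|\mu(m)|$. In the next theorem, the implied constant does not depend on $j$.

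\begin{Theorem}\label{thm:approx}
If $\lambda_j\ge\lambda_*$ and $\lambda_i\notin\cE$ for $1\le i<j$, then
$$\big\|\cL(d^{(2j)}(N_x))-\cL(\xi_j\Pi_{\lambda_j})\big\|_*\ll\lambda_j^{-1/20}.$$
\end{Theorem}

\subsection{Limits along towers}

Theorem~\ref{thm:approx} says that the upper floors of a tower hardly influence the end of the orbit. This leads to an arithmetic counterpart of the subsequential limit theorems in \cite{AKM}.

\begin{Theorem}\label{thm:tower}
Let $\rho\ge1$ and $x_n:=\exp_{2n}(\rho)$. Assume that $x_n\notin\cE$ for all large $n$, as is the case for almost every $\rho$. Then there is a random sequence $(M_k)_{k\in\Z}$ in $\N$, with $d(M_k)=M_{k-1}$ for all $k$ and $\log_{2i}M_{2i}\to\rho$ a.s.\ as $i\to\infty$, such that
$$\big(d^{(2n-k)}(N_{x_n})\big)_{k\in\Z}\ \overset{f.d.d.}{\longrightarrow}\ (M_k)_{k\in\Z}\quad\text{as }n\to\infty.$$
Moreover, $T(N_{x_n})-2n$ converges in distribution and with all moments to
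$$T^*(\rho):=\inf\{k\in\Z:M_{-k}\le2\}.$$
The support of $T^*(\rho)$ is unbounded below, and $T^*(\exp_2\rho)$ has the law of $T^*(\rho)+2$.
\end{Theorem}

\begin{Rem}
Along these towers, the error term in the mean value formula of Theorem~\ref{thm:T} is thus a constant multiple of $x$ plus $o(x)$. We do not know whether $T(N_x)-\log^*x$ is tight as $x\to\infty$ without restriction.
\end{Rem}

\section{The Bellman--Shapiro conjecture}\label{sec:BS}

Bellman and Shapiro \cite{BS} conjectured that for every $k$ there is a constant $c_k>0$ with
\begin{equation}\label{eq:BS}
D_k(x)\sim c_k\,x\log_kx\quad\text{as }x\to\infty .
\end{equation}
The case $k=1$ is classical. Erd\H os \cite{Er} and K\'atai \cite{Ka1} proved the case $k=2$, K\'atai \cite{Ka2} the case $k=3$, and Erd\H os and K\'atai \cite{EK2} the case $k=4$ in 1969. Ivi\'c's survey \cite{Iv} reports no later progress, and Campbell \cite{Ca} lists all cases $k\ge5$ as open in 2026. The work on iterates since 1969 that we know of, such as \cite{BEFS,EI}, is largely about extreme values. We are not aware of a previous proof that $D_k(x)$ even has the conjectured order for any $k\ge5$.

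\begin{Theorem}\label{thm:order}
For every $k\ge2$ and all large $x$,
$$D_k(x)\asymp_k x\log_kx .$$
\end{Theorem}

The constants in \eqref{eq:BS} come from the chain of Proposition~\ref{prop:chain}. Put
$$c_{2j}:=\E\,\xi_j,\qquad c_{2j+1}:=\E\,\kappa(\xi_j),\qquad\text{where}\quad\kappa(b):=\prod_{p^a\|b}\Big(1+a-\frac ap\Big).$$

\begin{Theorem}\label{thm:BS}
Uniformly for all $k\ge2$ and all $x$ with $\log_kx\in[\lambda_*,\infty)\setminus\cF$,
\begin{equation}\label{eq:asym}
D_k(x)=c_k\,x\log_kx\,\Big(1+O\big((\log_kx)^{-1/8}\big)\Big).
\end{equation}
The condition $\log_kx\notin\cF$ can be weakened to $\log_{2i}x\notin\cE$ for $1\le i<[k/2]$. As $j\to\infty$, we have $c_{2j}\to\E\xi_\infty$ and $c_{2j+1}\to\E\kappa(\xi_\infty)$.
\end{Theorem}

Since $\cF$ has finite measure, our $c_k$ is the only constant with which \eqref{eq:BS} can hold. We expect $\cE$ to be bounded, which would give \eqref{eq:BS} for all $k$ without restriction, but we cannot prove this.

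The obstacle is already visible for $k=5$. Theorem~\ref{thm:approx} with $j=1$ has no exceptional set. It shows that \eqref{eq:BS} for $k=5$ is equivalent to
$$\E\,d^{(3)}(\xi_1\Pi_\lambda)\sim c_5\log_3\lambda\quad\text{as }\lambda\to\infty .$$
The left side averages over about $\sqrt\lambda$ integers near $\lambda$, and it appears to be sensitive to the parity of $\omega$ on them. The known results on this parity in \emph{all} intervals $[\lambda,\lambda+\lambda^\vartheta]$ need $\vartheta>1/2$; see \cite{MT,MPPTW}. The lower bound in Theorem~\ref{thm:order} avoids the parity problem by using the factor $B_j$ to correct the number of prime factors of $L_j$.

\section{The proofs ...}\label{sec:proofs}

The following decomposition is used throughout. For $b,m\in\N$, let $q$ be the product of the primes $p\nmid b$ with $p\,\|\,m$, and put $s=s_b(m):=m/q$. The map $m\mapsto(s,q)$ is a bijection onto the pairs with $s\in\cS_b$ and $q$ squarefree and coprime to $bs$. Since $d(bm)=d(bs)2^{\omega(q)}$,
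\begin{equation}\label{eq:dec}
\beta(bm)=\beta(bs),\qquad\ell(bm)=\ell(bs)+\omega(q).
\end{equation}
The Euler product gives
\begin{equation}\label{eq:euler}
\sum_{s\in\cS_b}s^{-3/4}\ll b^\eps .
\end{equation}
Finally, if $\nu$ is a probability measure and $\mu$ is a positive measure, then for every set $A$,
\begin{equation}\label{eq:tv}
\|\mu-\nu\|\le2\sum_{\theta\in A}|\mu(\theta)-\nu(\theta)|+2\nu(A^c)+\big|\|\mu\|-1\big| .
\end{equation}

\subsection{... of Proposition \ref{prop:chain}}

In the Euler product for $\sum_{s\in\cS_b}w_b(s)$, the factor at $p\mid b$ is $(1-1/p)\sum_{a\ge0}p^{-a}=1$. The factor at $p\nmid b$ is $1-p^{-2}+(1-1/p)\sum_{a\ge2}p^{-a}=1$. Hence $P$ is stochastic.

Given $b$ and $b'$, choose $s'$ composed of primes dividing $b$ so that every exponent in $bs'$ has the form $2^a-1$. Take a prime $p\nmid b$ and put $s:=s'p^{3^{b'-1}-1}$. Then $s\in\cS_b$, and the odd part of $d(bs)$ is $3^{b'-1}$. So $\beta(bs)=b'$ and $P(b,b')>0$.

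Since $\beta(bs)\le d(b)d(s)$, \eqref{eq:euler} gives
$$\sum_{b'}P(b,b')\,b'^2\le d(b)^2\sum_{s\in\cS_b}\frac{d(s)^2}s\ll b^{1/2}.$$
Thus $\E\xi_{j+1}^2\ll(\E\xi_j^2)^{1/4}$, and the second moments are bounded. An irreducible aperiodic chain with tight marginals is positive recurrent, so it converges in total variation.\qed

\subsection{... of Theorem \ref{thm:bounds}}

We need three lemmas. In each of them $y$ is large and $\Lambda:=\log_2y$. The first handles one step in a long interval.

\begin{Lemma}\label{lem:local}
For $b\in\N$, $s\in\cS_b$ with $s\le\sqrt y$, and $r\in\Z$,
\begin{equation}\label{eq:local}
\Prob\{s_b(N_y)=s,\ \ell(bN_y)=r\}=w_b(s)\pi_\Lambda(r)+O\Big(\frac{(bs)^\eps}{s\Lambda}\Big).
\end{equation}
For $b\le\Lambda^2$,
\begin{equation}\label{eq:long}
\big\|\cL(\tau(bN_y))-P(b,\cdot)\otimes\pi_\Lambda\big\|\ll\Lambda^{-1/3}.
\end{equation}
\end{Lemma}

\begin{proof}
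Let $|z|=1$ and apply \eqref{eq:selberg} with $R=bs$ and $t=y/s$. By Cauchy's estimate, $G_R(z)=s\,w_b(s)+O(R^\eps|z-1|)$. Also
$$(\log t)^{z-1}=e^{\Lambda(z-1)}\big(1+O(|z-1|)\big),\qquad z^{\ell(bs)}=z+O(R^\eps|z-1|).$$
Hence, by \eqref{eq:dec},
$$\E\big[z^{\ell(bN_y)};\,s_b(N_y)=s\big]=z\,e^{\Lambda(z-1)}\Big(w_b(s)+O\Big(\frac{(bs)^\eps}{s}\Big(|z-1|+\frac1{\log y}\Big)\Big)\Big).$$
Now $ze^{\Lambda(z-1)}$ is the generating function of $\pi_\Lambda$, and $\int_{-\pi}^\pi e^{\Lambda(\cos v-1)}|v|\,dv\ll1/\Lambda$. Fourier inversion gives \eqref{eq:local}.

Next compare the law of $(s_b(N_y),\ell(bN_y))$ with $w_b\otimes\pi_\Lambda$, using \eqref{eq:tv} with $A=\{s\le\sqrt y,\ |r-\Lambda|\le\Lambda^{3/5}\}$. By \eqref{eq:local}, \eqref{eq:euler} and Lemma~\ref{lem:poisson}, the distance is
$$\ll b^\eps\Lambda^{-2/5}+b^\eps y^{-1/8}+\Lambda^{-1}\ll\Lambda^{-1/3}.$$
Applying the map $(s,r)\mapsto(\beta(bs),r)$ gives \eqref{eq:long}.
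\end{proof}

The second lemma shows that the weights $b^{-4}\gamma_\lambda(r)$ reproduce themselves up to a constant factor.

\begin{Lemma}\label{lem:major}
For all $b,b',r\in\N$,
\begin{align}
\Prob\{\tau(N_y)=(b',r)\}&\ll b'^{-4}\gamma_\Lambda(r),\label{eq:maj0}\\
\sum_{m\ge1}\gamma_y(m)\,\1\{\tau(bm)=(b',r)\}&\ll b\,b'^{-4}\gamma_\Lambda(r).\label{eq:maj1}
\end{align}
\end{Lemma}

\begin{proof}
Put
$$V(m):=\prod_{p^a\|m,\ a\ge2}(a+1),\qquad F_r(m):=V(m)^5\,2^{-|\omega(m)-r|}.$$
For $s=s_b(m)$ we have $d(s)\le2^{\omega(b)}V(m)$, so $d(bs)\le R:=d(b)^2V(m)$. Each of $\beta(bs)$, $2^{\ell(bs)-1}$ and $2^{\omega(s)}$ is at most $d(bs)$. By \eqref{eq:dec}, it follows that $\beta(bm)\le R$ and $2^{|\ell(bm)-\omega(m)|}\le2R$. Therefore
\begin{equation}\label{eq:ind}
\1\{\tau(bm)=(b',r)\}\le2\,d(b)^{10}\,b'^{-4}F_r(m)\ll b\,b'^{-4}F_r(m).
\end{equation}

For coprime $m,n$ we have $F_r(mn)\le d(m)^6F_r(n)$, so \eqref{eq:NT} applies uniformly in $r$. Let $\sqrt y\le t\le2y$ and $t^{1/3}<H\le t$. Put
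$$g:=\sum_{p\le t}\sum_{a\ge1}V(p^a)^5p^{-a}=\log_2t+O(1)=\Lambda+O(1).$$
The sum of $V(m)^5/m$ over $m\le t$ with $\omega(m)=i$ is at most $g^i/i!$. Using Lemma~\ref{lem:poisson}, we obtain
\begin{equation}\label{eq:short}
\sum_{t<m\le t+H}F_r(m)\ll H\sum_{i\ge0}2^{-|i-r|}\frac{e^{-g}g^i}{i!}\ll H\sum_{i\ge0}2^{-|i-r|}\gamma_\Lambda(i)\ll H\gamma_\Lambda(r).
\end{equation}
The last step holds because $\gamma_\Lambda(i)\le e^{|i-r|/2}\gamma_\Lambda(r)$ for $\Lambda\ge4$. For every $m$ we also have the crude bound
\begin{equation}\label{eq:crude}
F_r(m)\le d(m)^62^{-r}\ll m^{1/2}(\log y)\,\gamma_\Lambda(r).
\end{equation}

For \eqref{eq:maj0}, use \eqref{eq:ind} with $b=1$. Apply \eqref{eq:short} to dyadic intervals covering $(\sqrt y,y]$, and \eqref{eq:crude} to $m\le\sqrt y$.

For \eqref{eq:maj1}, cover $(y/2,2y]$ by consecutive intervals of length $H=\sqrt y$. The maxima of $\gamma_y$ over these intervals have sum $\ll1/H$, so by \eqref{eq:short} they contribute $\ll\gamma_\Lambda(r)$ to $\sum_m\gamma_y(m)F_r(m)$. The other $m$ contribute $\ll\gamma_\Lambda(r)$ by \eqref{eq:crude} and the decay of $\gamma_y$.
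\end{proof}

The third lemma prescribes $\omega(m)$ up to a bounded error in every interval of square-root length.

\begin{Lemma}\label{lem:sieve}
There is an absolute $K\in\N$ with the following property. Let $Q\in\N$, let $y$ be large in terms of $Q$, and let $r$ be an integer with $|r-\Lambda|\le2\sqrt\Lambda$. Then $(y,y+\sqrt y]$ contains $\gg_Q\sqrt{y/\Lambda}$ squarefree integers $m$ coprime to $Q$ with $r-K\le\omega(m)\le r$.
\end{Lemma}

\begin{proof}
Take $K\ge2u_0+4$, with $u_0$ from \eqref{eq:fund}, and put $z:=(2y)^{1/K}$. Let $\mathcal A$ be the set of squarefree $a\le z$ coprime to $Q$ with $\omega(a)=r-K$. By \eqref{eq:local} with $b=Q$ and $s=1$, and by Lemma~\ref{lem:poisson}, $\mathcal A$ has $\gg_Qt/\sqrt\Lambda$ elements up to $t$ whenever $\sqrt z\le t\le z$. Hence $\sum_{a\in\mathcal A}1/a\gg_Q(\log z)/\sqrt\Lambda$.

For $a\in\mathcal A$ we have $\sqrt y/a\ge z^{u_0}$. By \eqref{eq:fund}, there are $\gg\sqrt y/(a\log z)$ integers $c$ with no prime factor up to $z$ and with $ac\in(y,y+\sqrt y]$. Such a $c$ is coprime to $Q$ and has fewer than $K$ prime factors. Different pairs $(a,c)$ give different products, so we obtain $\gg_Q\sqrt{y/\Lambda}$ integers $m=ac$. By Lemma~\ref{lem:square}, only $O(\sqrt y/z+y^{1/3})$ of them fail to be squarefree.
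\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
We fix $\lambda_*$ so large that Lemmas~\ref{lem:local} and \ref{lem:major} apply whenever $\Lambda\ge\lambda_*$.

(a) The case $j=1$ is \eqref{eq:maj0}. The induction step follows from \eqref{eq:rec} and \eqref{eq:maj1} with $y=\lambda_j$, because $\sum_bb\cdot b^{-4}<\infty$.

(b) Put $a_b:=2^{3^{b-1}-1}$. Then $a_b\in\cS_1$, $d(a_b)=3^{b-1}$ and $\beta(a_b)=b$. The case $j=1$ follows from \eqref{eq:local}, applied to $s_1(N_x)=a_b$, and Lemma~\ref{lem:poisson}.

Suppose that the claim holds for $j$ and all $b$. Fix $b$, and let $\lambda_{j+1}<r\le\lambda_{j+1}+\sqrt{\lambda_{j+1}}$. Let $p_1,\ldots,p_K$ be the first $K$ odd primes and $Q:=2p_1\cdots p_K$. By Lemma~\ref{lem:sieve}, the interval $(\lambda_j,\lambda_j+\sqrt{\lambda_j}]$ contains $\gg\sqrt{\lambda_j/\lambda_{j+1}}$ squarefree $m$ coprime to $Q$ for which
$$i(m):=r-1-\omega(m)\in\{0,\ldots,K\}.$$
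For such $m$ put $b(m):=a_b\,p_1\cdots p_{i(m)}$. Then $d(b(m)m)=3^{b-1}2^{r-1}$, that is, $\tau(b(m)m)=(b,r)$.

The number $b(m)$ takes at most $K+1$ values, which depend only on $b$. By the induction hypothesis, each of the disjoint events $\{(B_j,L_j)=(b(m),m)\}$ has probability $\gg_{j,b}\lambda_j^{-1/2}$. Each implies $(B_{j+1},L_{j+1})=(b,r)$, and summing over $m$ completes the induction.
\end{proof}

\subsection{... of Proposition \ref{prop:E}}

Steps 2 and 3 below use the method of Matom\"aki and Radziwi\l\l\ \cite{MR1,MR2} in its simplest form. Local laws for $\omega$ itself in almost all short intervals are due to Goudout \cite{Go}. We need a joint law, with a rate and with uniformity in $b$.

We may assume that $X$ is large. Put $\Lambda:=\log_2X$ and $\eta:=X^{-2/3}$. Let $b\le2\Lambda$ and $\nu_b:=P(b,\cdot)\otimes\pi_\Lambda$. For $h\in\{\eta,1\}$ and $y\in I:=[X/2,4X]$, define a measure on $\N^2$ by
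$$\mu_{h,y}:=\frac1h\sum_{y<n\le ye^h}\frac{\delta_{\tau(bn)}}n ,$$
where $\delta_\theta$ is the unit mass at $\theta$. The total mass of $\mu_{h,y}$ is $1+O(X^{-1/3})$. We shall use that $\|\pi_\Lambda-\pi_{\log_2t}\|\ll1/\log X$ for $t\asymp X$.

\medskip\noindent
\textsc{Step 1.} By \eqref{eq:long}, the measure $S(t):=\sum_{n\le t}\delta_{\tau(bn)}$ satisfies $\|S(t)/t-\nu_b\|\ll\Lambda^{-1/3}$ for $t\asymp X$. Partial summation gives
$$\mu_{1,y}=\frac{S(ey)}{ey}-\frac{S(y)}y+\int_y^{ey}\frac{S(t)}{t^2}\,dt.$$
Consequently,
\begin{equation}\label{eq:s1}
\|\mu_{1,y}-\nu_b\|\ll\Lambda^{-1/3}\qquad(y\in I).
\end{equation}

\medskip\noindent
\textsc{Step 2.} We extract a prime factor. Put $P_0:=\exp((\log X)^{3/4})$, let $\cP$ be the set of primes in $(P_0,X^{1/10}]$, and let $W:=\sum_{p\in\cP}1/p\asymp\Lambda$. Put $\tau^+(m):=\tau(bm)+(0,1)$. For all $y>0$ define
$$\widetilde\mu_{h,y}:=\frac1{hW}\sum_{p\in\cP}\ \sum_{X^{4/5}<m\le X}\1\{y<pm\le ye^h\}\,\frac{\delta_{\tau^+(m)}}{pm}.$$
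For $y\in I$, the restriction on $m$ is implied by the other conditions. If $p\in\cP$ and $p\nmid m$, then $\tau(bpm)=\tau^+(m)$, because $p>b$.

Let $J:=(y,ye^h]$, whose length is $H\asymp hX\ge X^{1/3}$, and let $\omega_\cP(n)$ count the $p\in\cP$ dividing $n$. Then
$$\|\widetilde\mu_{h,y}-\mu_{h,y}\|\ll\frac1{HW}\Big(\sum_{n\in J}|\omega_\cP(n)-W|+\sum_{p\in\cP}\Big(\frac H{p^2}+1\Big)\Big).$$
Expanding the square gives Tur\'an's estimate $\sum_{n\in J}(\omega_\cP(n)-W)^2\ll HW+X^{1/5}\ll HW$. Hence
\begin{equation}\label{eq:s2}
\|\widetilde\mu_{h,y}-\mu_{h,y}\|\ll\Lambda^{-1/2}\qquad(y\in I,\ h\in\{\eta,1\}).
\end{equation}

\medskip\noindent
\textsc{Step 3.} We compare the two values of $h$. Fix $\theta\in\N^2$ and put $f(u):=\widetilde\mu_{\eta,e^u}(\theta)-\widetilde\mu_{1,e^u}(\theta)$. This function is bounded and has compact support, and
$$\int_\R f(u)e^{-iuv}\,du=\frac{A(v)}W\,Z(v)\,\big(\chi(\eta v)-\chi(v)\big),$$
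where
$$A(v):=\sum_{p\in\cP}p^{-1-iv},\qquad Z(v):=\sum_{\substack{X^{4/5}<m\le X\\ \tau^+(m)=\theta}}m^{-1-iv},\qquad\chi(v):=\int_0^1e^{ivs}\,ds.$$
By \eqref{eq:MV}, $\int_{-U}^U|Z(v)|^2dv\ll UX^{-4/5}+\log X$ for $U>0$.

For $0<|v|\le X^{4/5}$, partial summation in \eqref{eq:VK} gives
$$A(v)=\int_{\log P_0}^{(\log X)/10}\frac{e^{-ivs}}s\,ds+O\big((\log X)^{-9}\big)\ll\frac1{|v|(\log X)^{3/4}}+(\log X)^{-9}.$$
Since $|\chi(\eta v)-\chi(v)|\ll\min(|v|,1)$, this range contributes $\ll(\log X)^{-3/2}\log X$ to the squared $L^2$-norm of the transform.

For $|v|>X^{4/5}$ we use $|A(v)|\le W$ and $|\chi(\eta v)-\chi(v)|\le4/(\eta|v|)$. Summing over dyadic ranges gives a contribution $\ll X^{4/3-8/5}\log X$. By Plancherel's theorem,
$$\int_\R f(u)^2\,du\ll(\log X)^{-1/2}.$$

Now define
$$\Delta(y):=\sum_{b\le2\Lambda}\ \sum_{\theta\in[1,\Lambda^2]^2}\big|\widetilde\mu_{\eta,y}(\theta)-\widetilde\mu_{1,y}(\theta)\big|.$$
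The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:Delta}
\int_I\Delta(y)\,dy\ll X\Lambda^5(\log X)^{-1/4}.
\end{equation}
By Markov's inequality and Proposition~\ref{prop:chain}, $\nu_b$ has mass $\ll1/\Lambda$ outside $[1,\Lambda^2]^2$. So \eqref{eq:tv}, \eqref{eq:s1} and \eqref{eq:s2} imply
\begin{equation}\label{eq:s3}
\|\mu_{\eta,y}-\nu_b\|\ll\Lambda^{-1/3}+\Delta(y)\qquad(y\in I,\ b\le2\Lambda).
\end{equation}

\medskip\noindent
\textsc{Step 4.} We pass to Poisson weights. For $\lambda\in[X,2X]$, the function $y\mapsto\pi_\lambda([y])$ is a probability density with mass $\ll1/X$ outside $I$. We have
$$\int_I\pi_\lambda([y])\,\mu_{\eta,y}\,dy=\sum_n\varphi(n)\,\delta_{\tau(bn)},\qquad\varphi(n):=\frac1{\eta n}\int_{I\cap[ne^{-\eta},n)}\pi_\lambda([y])\,dy .$$
Suppose that $|n-\lambda|\le X^{3/5}$. The last integral is over a range of length $O(X^{1/3})$, on which $\pi_\lambda(r+1)/\pi_\lambda(r)=\lambda/r=1+O(X^{-2/5})$. Hence $\varphi(n)=\pi_\lambda(n)(1+O(X^{-1/15}))$ for such $n$.

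Since $\|\varphi\|=1+O(X^{-1/3})$, \eqref{eq:tv} and Lemma~\ref{lem:poisson} give $\|\varphi-\pi_\lambda\|\ll X^{-1/15}$. Together with \eqref{eq:s3}, this shows that for all $b\le2\Lambda$,
$$\|\cL(\tau(b\Pi_\lambda))-\nu_b\|\ll\Lambda^{-1/3}+\int_I\pi_\lambda([y])\,\Delta(y)\,dy .$$
Now $\int_0^\infty\pi_\lambda(r)\,d\lambda=1$ for every $r\in\N$. By \eqref{eq:Delta} and Markov's inequality, the last term is at most $1/\Lambda$ for all $\lambda\in[X,2X]$ outside a set of measure
$$\ll X\Lambda^6(\log X)^{-1/4}\ll X(\log X)^{-1/5}.$$
For these $\lambda$, \eqref{eq:defE} holds for all $b\le\log_2\lambda$, since $X$ is large. This proves the first assertion.

\medskip\noindent
\textsc{Step 5.} For $m\ge2$ and $\lambda\ge\exp_m(1)$, the derivative of $\log_m$ at $\lambda$ is at most $1/(\lambda\log\lambda)$. Splitting into dyadic ranges, we find that $\{t\ge1:\exp_m(t)\in\cE\}$ has measure at most
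$$\int_{\cE\cap[\exp_m(1),\infty)}\frac{d\lambda}{\lambda\log\lambda}\ll\big(\exp_{m-1}(1)\big)^{-1/5}.$$
This is summable in $m$. Hence $\cF$ has finite measure, and the last assertion follows from the Borel--Cantelli lemma.\qed

\subsection{... of Theorems \ref{thm:approx} and \ref{thm:tower}}

Put $Y_0:=N_x$ and $Y_j:=\xi_j\Pi_{\lambda_j}$ for $j\ge1$. The next lemma estimates the effect of one double step.

\begin{Lemma}\label{lem:step}
Let $j\ge0$ and $\lambda:=\lambda_{j+1}\ge\lambda_*$. Assume that $j=0$ or $\lambda_j\notin\cE$. Then
$$\|\cL(d^{(2)}(Y_j))-\cL(Y_{j+1})\|\ll\lambda^{-1/4},\qquad\E\,d^{(2)}(Y_j)^2+\E\,Y_{j+1}^2\ll\lambda^2 .$$
\end{Lemma}

\begin{proof}
Recall that $d^{(2)}$ is the product of the two coordinates of $\tau$. For $j=0$, use \eqref{eq:long} and \eqref{eq:maj0}.

For $j\ge1$, condition on $\xi_j=b$. By \eqref{eq:defE}, the distance is at most $\lambda^{-1/4}+2\Prob\{\xi_j>\lambda\}\ll\lambda^{-1/4}$. Since $\pi_{\lambda_j}\ll\gamma_{\lambda_j}$, \eqref{eq:maj1} gives
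$$\E\,d^{(2)}(Y_j)^2\ll\E\xi_j\sum_{b',r}(b'r)^2\,b'^{-4}\gamma_\lambda(r)\ll\lambda^2.$$
In both cases, the bound for $Y_{j+1}$ follows from Proposition~\ref{prop:chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
By Lemma~\ref{lem:step} and the inequalities of Cauchy--Schwarz and Jensen, for $1\le i\le j$,
$$\|\cL(d^{(2)}(Y_{i-1}))-\cL(Y_i)\|_*\ll\lambda_i^{-1/8}\lambda_i^{1/20}\le\lambda_i^{-1/20}.$$
Taking the image of a signed measure under $d$ does not increase $\|\cdot\|_*$, because $d(m)\le m$. Apply $d^{(2j-2i)}$ to the $i$-th difference and sum over $i$. The sum telescopes, so
$$\|\cL(d^{(2j)}(N_x))-\cL(Y_j)\|_*\ll\sum_{i=1}^j\lambda_i^{-1/20}\ll\lambda_j^{-1/20}.$$
The last step uses $\lambda_{i-1}=\exp_2(\lambda_i)\ge2\lambda_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Choose $i_0$ with $x_{i_0}\ge\lambda_*$ and $x_i\notin\cE$ for all $i>i_0$. For $n>i\ge i_0$, Theorem~\ref{thm:approx} with $x=x_n$ and $j=n-i$ gives
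\begin{equation}\label{eq:tow}
\big\|\cL(d^{(2n-2i)}(N_{x_n}))-\cL(\xi_{n-i}\Pi_{x_i})\big\|_*\ll x_i^{-1/20}.
\end{equation}

\noindent
\textsc{Step 1.} Fix $k\in\Z$. For every $i\ge i_0$ with $2i\ge k$, \eqref{eq:tow} and Proposition~\ref{prop:chain} show that
\begin{equation}\label{eq:cauchy}
\limsup_{n\to\infty}\big\|\cL(d^{(2n-k)}(N_{x_n}))-\cL(d^{(2i-k)}(\xi_\infty\Pi_{x_i}))\big\|\ll x_i^{-1/20}.
\end{equation}
As $i$ can be taken arbitrarily large, the laws of $d^{(2n-k)}(N_{x_n})$ form a Cauchy sequence in total variation. Let $Q_k$ be their limit. The image of $Q_k$ under $d$ is $Q_{k-1}$, so Kolmogorov's extension theorem provides $(M_k)$ with marginals $Q_k$ and $d(M_k)=M_{k-1}$. Among finitely many coordinates, the one with the largest index determines the others. The finite-dimensional distributions therefore converge.

By \eqref{eq:cauchy} with $k=2i$,
\begin{equation}\label{eq:Q}
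\|Q_{2i}-\cL(\xi_\infty\Pi_{x_i})\|\ll x_i^{-1/20}.
\end{equation}
The Borel--Cantelli lemma shows that a.s.\ $x_i/2\le M_{2i}\le x_i^2$ for all large $i$. Hence $\log_{2i}M_{2i}\to\rho$, and $T^*(\rho)$ is a.s.\ finite.

\medskip\noindent
\textsc{Step 2.} For $2n+k\ge0$, we have $T(N_{x_n})-2n\le k$ if and only if $d^{(2n+k)}(N_{x_n})\le2$. This gives convergence in distribution to $T^*(\rho)$. Replacing $n$ by $n+1$ gives the identity for $T^*(\exp_2\rho)$.

It remains to bound all moments uniformly in $n$. By \eqref{eq:tow},
$$\Prob\{T(N_{x_n})-2n\le-2i\}\ll x_i^{-1/20}\qquad(i_0\le i<n),$$
and this is trivial for $i\ge n$. In the other direction, $T(N_{x_n})-2n\le T(d^{(2n-2i_0)}(N_{x_n}))$. By \eqref{eq:EK}, $T(m)^\alpha\ll_\alpha m^{1/20}$. So \eqref{eq:tow} with $i=i_0$ bounds every moment of the right side.

\medskip\noindent
\textsc{Step 3.} Let $K$ be as in the proof of Lemma~\ref{lem:sieve}. By \eqref{eq:fund} with $z=(2x_i)^{1/K}$ and Lemma~\ref{lem:poisson}, $\Pi_{x_i}$ has fewer than $K$ prime factors, counted with multiplicity, with probability $\gg1/\log x_i$. Since $\Prob\{\xi_\infty=1\}>0$, \eqref{eq:Q} shows that for large $i$ the same happens to $M_{2i}$ with positive probability. On that event $M_{2i-1}\le2^K$, and so $T^*(\rho)\le-2i+1+2^K$.
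\end{proof}

\subsection{... of Theorem \ref{thm:T}}

Let $J$ be the largest $j$ with $\lambda_j\ge\lambda_*$. Then $\lambda_J<\exp_2(\lambda_*)$ and $2J=\log^*x+O(1)$.

For the upper tail, note that $T(N_x)\le2J+T(B_JL_J)$, and that $\E B_JL_J\ll C^J$ by Theorem~\ref{thm:bounds}(a). Choose $m_\alpha\ge100$ so that $m\mapsto(\log_3(m+m_\alpha))^\alpha$ is concave on $[0,\infty)$. By \eqref{eq:EK} and Jensen's inequality,
$$\E\,T(B_JL_J)^\alpha\ll_\alpha\big(\log_3(\E B_JL_J+m_\alpha)\big)^\alpha\ll_\alpha(\log_2J)^\alpha .$$

For the lower tail, let $i$ be the largest index with $\lambda_i\ge J^4$. For large $x$ we have $1\le i\le J$. Since $\lambda_{i+1}<J^4$, we also have $J-i\ll\log^*J\ll\log_2J$. By Theorem~\ref{thm:bounds}(a),
$$\Prob\{T(N_x)\le2i\}=\Prob\{B_iL_i\le2\}\ll C^Je^{-\sqrt{\lambda_i}}\le C^Je^{-J^2}.$$
Hence
$$\E\big(\max(2J-T(N_x),0)\big)^\alpha\ll_\alpha(\log_2J)^\alpha+J^\alpha C^Je^{-J^2},$$
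and the moment bound follows. The case $\alpha=1$ gives the mean value. It also gives the normal order, because $\log^*n=\log^*x+O(1)$ for $\sqrt x<n\le x$.\qed

\subsection{... of Theorems \ref{thm:order} and \ref{thm:BS}}

Throughout, $j:=[k/2]\ge1$, and we use $D_k(x)=[x]\,\E\,d^{(k)}(N_x)$.

\begin{proof}[Proof of Theorem \ref{thm:order}]
For even $k$, both parts of Theorem~\ref{thm:bounds} together give $\E B_jL_j\asymp_j\lambda_j=\log_kx$.

Let $k$ be odd and put $\lambda:=\lambda_j$, so that $\log\lambda=\log_kx$. By \eqref{eq:dirichlet}, the sum of $d(r)$ over any interval of length $\sqrt\lambda$ in $[\lambda/2,3\lambda]$ equals $\sqrt\lambda\log\lambda+O(\sqrt\lambda)$. Hence $\sum_rd(r)\gamma_\lambda(r)\ll\log\lambda$, the terms with $r\notin(\lambda/2,2\lambda]$ being negligible. Since $d(br)\le d(b)d(r)$, part (a) of Theorem~\ref{thm:bounds} yields
$$\E\,d(B_jL_j)\le C^j\sum_b\frac{d(b)}{b^4}\sum_rd(r)\gamma_\lambda(r)\ll C^j\log\lambda .$$
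Part (b) with $b=1$ yields
$$\E\,d(B_jL_j)\gg_j\lambda^{-1/2}\sum_{\lambda<r\le\lambda+\sqrt\lambda}d(r)\gg\log\lambda .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BS}]
Put $t:=\log_kx\ge\lambda_*$. For $1\le i<j$ we have $\lambda_i=\exp_{k-2i}(t)$ and $k-2i\ge2$. So $t\notin\cF$ implies $\lambda_1,\ldots,\lambda_{j-1}\notin\cE$, and we assume only the latter.

Let $k=2j+1$. Since $d(m)\ll m^{1/20}$, Theorem~\ref{thm:approx}, Lemma~\ref{lem:div} and Proposition~\ref{prop:chain} give
$$\E\,d^{(k)}(N_x)=\E\,d(\xi_j\Pi_{\lambda_j})+O(1)=t\,\E\kappa(\xi_j)+O\big(\E\,d(\xi_j)^2\big)=c_kt+O(1).$$

Let $k=2j$. Then $\E\,d^{(k)}(N_x)=\E\,d^{(2)}(Y_{j-1})+O(1)$. This is trivial for $j=1$. For $j\ge2$ it follows from Theorem~\ref{thm:approx} with $j-1$ in place of $j$, because $d^{(2)}(m)\ll m^{1/20}$. By Lemma~\ref{lem:step} and the Cauchy--Schwarz inequality,
$$\E\,d^{(2)}(Y_{j-1})=\E Y_j+O(t^{-1/8}\cdot t)=c_k(t+1)+O(t^{7/8}).$$

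As $1\le c_k\ll1$, \eqref{eq:asym} follows in both cases. The limits of $c_{2j}$ and $c_{2j+1}$ follow from Proposition~\ref{prop:chain}, since $\kappa(b)\le d(b)\le b$.
\end{proof}

\section{Appendix}

\subsection{Results quoted from analytic number theory}

Besides \eqref{eq:EK}, we use the following results.

\medskip\noindent
\emph{Selberg's formula} \cite[Theorem 7.18]{MV}. Let $|z|=1$ and $\sum_na(n)n^{-s}=\zeta(s)^z\sum_me(m)m^{-s}$, where $\sum_m|e(m)|m^{-3/4}\le A$. Then for $t\ge2$,
$$\sum_{n\le t}a(n)=t(\log t)^{z-1}\Big(\frac1{\Gamma(z)}\sum_m\frac{e(m)}m+O\Big(\frac A{\log t}\Big)\Big).$$
We apply it with $\sum_me(m)m^{-s}=\prod_{p\nmid R}(1+zp^{-s})(1-p^{-s})^z\prod_{p\mid R}(1-p^{-s})^z$. Here one can take $A\ll R^\eps$, even for $|z|\le2$. This gives
\begin{equation}\label{eq:selberg}
\sum_{\substack{q\le t\text{ squarefree}\\(q,R)=1}}z^{\omega(q)}=t(\log t)^{z-1}\Big(G_R(z)+O\Big(\frac{R^\eps}{\log t}\Big)\Big)\qquad(|z|=1).
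\end{equation}
The function $G_R$ is entire, $G_R(z)\ll R^\eps$ for $|z|\le2$, and $G_R(1)=\zeta(2)^{-1}\prod_{p\mid R}(1+1/p)^{-1}$.

\medskip\noindent
\emph{The Nair--Tenenbaum bound} \cite[Theorem 1]{NT}, restated as Theorem 1 in \cite{He}. Let $F\ge0$ satisfy $F(mn)\le\min(A_1^{\Omega(m)},A_2m^{1/100})F(n)$ for all coprime $m,n$, where $\Omega$ counts prime factors with multiplicity. For $t$ large in terms of $A_1,A_2$ and for $t^{1/3}<H\le t$,
\begin{equation}\label{eq:NT}
\sum_{t<n\le t+H}F(n)\ll_{A_1,A_2}\frac H{\log t}\sum_{n\le t}\frac{F(n)}n .
\end{equation}

\medskip\noindent
\emph{The fundamental lemma of the sieve} \cite[Chapter 6]{IK}. There is an absolute $u_0>0$ such that, for large $z$ and every interval $J$ of length $H\ge z^{u_0}$,
\begin{equation}\label{eq:fund}
\#\{n\in J: p\mid n\Rightarrow p>z\}\gg H/\log z .
\end{equation}

\medskip\noindent
\emph{The Vinogradov--Korobov region} \cite[Chapter 8]{IK}. For large $X$, we have $\zeta(s)\ne0$ and $\zeta'(s)/\zeta(s)+1/(s-1)\ll\log X$ in the region $\operatorname{Re}s\ge1-(\log X)^{-7/10}$, $|\operatorname{Im}s|\le2X$. Perron's formula, truncated at height $X$, then gives
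\begin{equation}\label{eq:VK}
\sum_{p\le y}p^{-iv}\log p=\frac{y^{1-iv}}{1-iv}+O\Big(\frac y{(\log X)^{10}}\Big)
\end{equation}
for $|v|\le X$ and $\exp((\log X)^{3/4})\le y\le X$.

\medskip\noindent
\emph{The mean value theorem} \cite[Corollary 3]{MV2}. For $U>0$ and any finite sequence $(a_m)$,
\begin{equation}\label{eq:MV}
\int_{-U}^U\Big|\sum_ma_mm^{-iv}\Big|^2dv\ll\sum_m(U+m)|a_m|^2 .
\end{equation}

\medskip\noindent
\emph{Dirichlet's formula}. With an absolute constant $C_0$, for all $y>0$,
\begin{equation}\label{eq:dirichlet}
\sum_{n\le y}d(n)=y\log y+C_0y+O(\sqrt y).
\end{equation}

\subsection{Elementary estimates}

\begin{Lemma}\label{lem:poisson}
If $\lambda,g\ge1$ and $|g-\lambda|\le A$, then $e^{-g}g^i/i!\ll_A\gamma_\lambda(i)$ for all $i\ge0$. In particular, $\pi_\lambda\ll\gamma_\lambda$. If $\lambda$ is large in terms of $A$ and $r$ is an integer with $|r-\lambda|\le A\sqrt\lambda$, then $\pi_\lambda(r)\gg_A\lambda^{-1/2}$.
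\end{Lemma}

\begin{proof}
For $z=\exp(\pm\lambda^{-1/2})$,
$$\frac{e^{-g}g^i}{i!}\,z^{i-\lambda}=\frac{e^{-gz}(gz)^i}{i!}\,\exp\big(g(z-1)-\lambda\log z\big).$$
The first factor on the right is $\ll_A\lambda^{-1/2}$ by Stirling's formula, and the second is $\ll_A1$. Choosing the sign of $i-\lambda$ gives the upper bound. The lower bound is again Stirling's formula.
\end{proof}

\begin{Lemma}\label{lem:square}
For $y,z\ge1$, the number of $m\in(y,y+\sqrt y]$ divisible by $p^2$ for some prime $p>z$ is $\ll\sqrt y/z+y^{1/3}$.
\end{Lemma}

\begin{proof}
The primes $z<p\le y^{1/3}$ account for at most $\sum_p(\sqrt y/p^2+1)\ll\sqrt y/z+y^{1/3}$ such integers. If $m=cp^2$ with $p>y^{1/3}$, then $c\le2y^{1/3}$. For each $c$, the prime $p$ lies in an interval of length at most $1/2$.
\end{proof}

\begin{Lemma}\label{lem:div}
For $b\in\N$ and $\lambda\ge2$, we have $\E\,d(b\Pi_\lambda)=\kappa(b)\log\lambda+O(d(b)^2)$.
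\end{Lemma}

\begin{proof}
Comparing Euler factors, we find
$$\sum_md(bm)m^{-s}=\zeta(s)^2\prod_{p^a\|b}(a+1-ap^{-s}).$$
The finite product equals $\kappa(b)$ at $s=1$, and the absolute values of its coefficients sum to $\prod_{p^a\|b}(2a+1)\le d(b)^2$. By \eqref{eq:dirichlet}, we can therefore write
$$d(bm)=\kappa(b)\log m+\kappa_1(b)+R(m)-R(m-1),$$
where $\kappa_1(b)\ll d(b)^2$, $R(0)=0$ and $R(m)\ll d(b)^2\sqrt m$. We have $\E\log\Pi_\lambda=\log\lambda+O(1)$. After summation by parts, it remains to note that
$$\sum_m\sqrt m\,|\pi_\lambda(m)-\pi_\lambda(m+1)|=\frac1\lambda\,\E\Big[\sqrt{\Pi_\lambda-1}\;|\Pi_\lambda-1-\lambda|\Big]\le1$$
by the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
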